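\documentclass{amsart}

\usepackage{mathtools, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\Ccl}{\mathcal{C}}
\newcommand{\ass}{\mathsf{a}}
\newcommand{\con}{\mathsf{c}}
\DeclareMathOperator{\lcm}{lcm}

\title[A short proof that characters are determined on \(\MakeLowercase{l}'\)-classes]
{A short proof that characters of alternating groups and spin characters are determined on \(l'\)-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

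\begin{abstract}
This paper gives a short proof of McDowell's classification, for \(l \neq 3\), of the pairs of irreducible characters of the alternating group that agree on all elements of order not divisible by \(l\), and of its analogues for spin characters.
We show that the even permutations of least support on which two normalised irreducible characters of the symmetric group differ form a single conjugacy class.
One multiplication by a \(3\)-cycle then finishes the proof.
The argument includes Wildon's case \(l=2\) and computes no structure constants.
We also correct the description of the exceptional pairs for certain composite \(l\).
\end{abstract}

\maketitle

\section{Introduction}

When can two irreducible characters of a finite group take the same values on all \emph{\(l'\)-classes}, that is, on all elements whose order is not a multiple of a given integer \(l \geq 2\)?
For \(l\) prime, this is to ask which rows of the \(l\)-modular decomposition matrix coincide.
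Wildon gave the answer for the symmetric group \(S_n\), and for the alternating group \(A_n\) when \(l=2\) \cite{Wil08}.
McDowell gave it for \(A_n\) when \(l \geq 4\), and for the spin characters of the double covers \(\tS_n\) and \(\tA_n\) when \(l \neq 3\) \cite{McD24}.
For \(l=3\) there are further coincidences; those between spin characters have since been classified, by different methods, by Fayers and McDowell \cite{FM26}.

In this paper we give a short proof of the results for \(A_n\) and for spin characters, for all \(l \neq 3\).

\subsection{Main theorems}

Throughout, \(n \geq 2\) and \(l \geq 2\).
The labelling of the characters is recalled in \S\ref{sec:background}.
For a partition \(\la\) of \(n\), let \(o(\la)\) be the least order of an element of \(\tS_n\) of cycle type \(\la\).

\begin{theorem}
\label{thm:A}
Let \(l \neq 3\).
Two distinct irreducible characters of \(A_n\) agree on \(l'\)-classes if and only if they are the conjugate pair labelled by a self-conjugate partition whose principal hook lengths have lowest common multiple divisible by \(l\).
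In particular, there is no such pair when \(l\) is even.
\end{theorem}

\begin{theorem}
\label{thm:spinS}
Let \(l \neq 3\).
Two distinct irreducible spin characters of \(\tS_n\) agree on \(l'\)-classes if and only if they are the associate pair labelled by an odd strict partition \(\la\) with \(l \mid o(\la)\).
\end{theorem}

\begin{theorem}
\label{thm:spinA}
Let \(l \neq 3\).
Two distinct irreducible spin characters of \(\tA_n\) agree on \(l'\)-classes if and only if they are the conjugate pair labelled by an even strict partition \(\la\) with \(l \mid o(\la)\).
\end{theorem}

These are \cite[Theorems~1.1--1.3]{McD24}, except that the condition given there is that \(l\) divides a single principal hook length or part.
The two conditions are equivalent when \(l\) is prime or an odd prime power.
In general the form above is needed; see \S\ref{subsec:divisibility}.

The earlier proofs show that the even \(l'\)-class sums generate all the even class sums, by an induction on support going back to Kramer \cite{Kra66}.
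The difficulty is that many cycle types \((a,b)\), with \(a\) and \(b\) even, have the same support \(a+b\), and these must be separated from one another.
For \(l=2\), Wildon does so by computing coefficients in the products of two classes of cycles and solving a linear system \cite[\S2.2--2.3]{Wil08}.
For \(l \geq 4\), McDowell distinguishes four cases according to the residues of \(a\) and \(b\), the last needing a chain of three products \cite[Theorem~4.4]{McD24}.

We keep their use of central characters and of induction on support, but we compare two fixed characters instead of generating an algebra.
The new ingredient is Proposition~\ref{prop:unique}: by factorising a difference of two squares, we find that \emph{only one} even class of least support can separate the two characters.
Nothing is then left to eliminate, and a single product involving that class is enough.
Both of the products we use already occur in the proofs just described.

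The paper is organised in the following way.
In \S\ref{sec:background} we state the classical results of Frobenius and Schur that we need; apart from basic character theory, nothing else is assumed.
In \S\ref{sec:first} we prove the uniqueness result, and in \S\ref{sec:three} we multiply by a \(3\)-cycle.
The main theorems follow in \S\ref{sec:proofs}.

\subsection{Remarks on the divisibility conditions}
\label{subsec:divisibility}

The partition \((3,3,2)\) has principal hook lengths \(5\) and \(3\).
The two characters of \(A_8\) that it labels differ only on elements of order \(15\), so they agree on \(15'\)-classes, although neither hook length is divisible by \(15\).
The same happens for the spin characters of \(\tA_8\) labelled by \((5,3)\), and with \(l=6\) for those of \(\tS_5\) labelled by \((3,2)\).
This affects only the last step in \cite{McD24}, where the exceptional pairs are read off.
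The statements there hold exactly as written if an \(l'\)-class is instead taken to mean a class with no cycle length divisible by \(l\), and we prove that version too (Remark~\ref{rem:other}).

The number \(o(\la)\) is easily found.
Let \(m\) be the lowest common multiple of the parts of \(\la\), so that an element \(g \in \tS_n\) of cycle type \(\la\) has order \(m\) or \(2m\).
If \(m\) is odd, then \(o(\la)=m\).
If \(m\) is even, let \(2k\) be the sum of the parts that do not divide \(m/2\).
Then \(g^{m/2}\) lifts a product of \(k\) disjoint transpositions, so in the notation of \S\ref{subsec:covers} we have \(g^m = (t_1t_3\cdots t_{2k-1})^2 = z^{k(k+1)/2}\).
Hence \(o(\la)=2m\) if \(k \equiv 1,2 \pmod 4\), and \(o(\la)=m\) otherwise.
In particular, unless \(4 \mid l\), the condition \(l \mid o(\la)\) just says \(l \mid m\).

\section{Background on characters and spin characters}
\label{sec:background}

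Let \(H\) be a subgroup of index \(2\) in a finite group \(G\).
The \emph{associate} \(\chi^\ass\) of a character \(\chi\) of \(G\) is obtained by negating its values outside \(H\).
The \emph{conjugate} \(\alpha^\con\) of a character \(\alpha\) of \(H\) is obtained by conjugating by an element outside \(H\).
By Clifford's theorem, if \(\chi\) is irreducible and \(\alpha\) is an irreducible constituent of its restriction, then
\begin{equation}
\label{eq:clifford}
    \frac{\chi}{\chi(1)} = \frac{\alpha+\alpha^\con}{2\alpha(1)} \qquad \text{on } H.
\end{equation}

\subsection{Symmetric and alternating groups}

We compose permutations from right to left.
The \emph{support} of a permutation is the number of points it moves, and two permutations are \emph{disjoint} if no point is moved by both.
In \S\ref{sec:first} and \S\ref{sec:three} we leave fixed points out of cycle types.
The following fact is due to Frobenius \cite[Theorems~2.5.7 and~2.5.13]{JK84}.

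\begin{enumerate}
\item[(F)]
The pairs \(\alpha \neq \alpha^\con\) of irreducible characters of \(A_n\) are labelled by the self-conjugate partitions of \(n\).
The pair labelled by \(\la\) differ precisely on the elements whose cycle lengths are the principal (diagonal) hook lengths of \(\la\).
These lengths are odd.
\end{enumerate}

\subsection{Double covers}
\label{subsec:covers}

As in \cite{HH92,McD24}, the group \(\tS_n\) is generated by a central involution \(z\) and elements \(t_1,\ldots,t_{n-1}\), with relations \(t_j^2 = (t_jt_{j+1})^3 = z\) and \(t_jt_k = zt_kt_j\) for \(|j-k|>1\).
Sending \(t_j\) to \((j\ \ j{+}1)\) defines a surjection onto \(S_n\) with kernel \(\{1,z\}\), and \(\tA_n\) is the preimage of \(A_n\).
The parity, support and cycle type of an element of \(\tS_n\) are those of its image.
A \emph{spin character} is one satisfying \(\chi(zg)=-\chi(g)\) for all \(g\).

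A partition is \emph{strict} if its parts are distinct, and its parity is that of a permutation of that cycle type.
The following facts are due to Schur \cite[Theorem~8.7]{HH92}.

\begin{enumerate}
\item[(S1)]
Spin characters of \(\tS_n\) vanish on even elements having a cycle of even length.
\item[(S2)]
The pairs \(\chi \neq \chi^\ass\) of irreducible spin characters of \(\tS_n\) are labelled by the odd strict partitions of \(n\), and the pairs \(\alpha \neq \alpha^\con\) of irreducible spin characters of \(\tA_n\) by the even strict partitions of \(n\).
In both cases, the pair labelled by \(\la\) differ precisely on the elements of cycle type \(\la\).
\end{enumerate}
These facts, and hence our proofs, hold also for the other double cover of \(S_n\), with \(o(\la)\) computed in that group.

\section{Character values on elements of least support}
\label{sec:first}

A \emph{normalised character} of a finite group \(G\) will mean a function \(\chi/\chi(1)\) with \(\chi\) irreducible.
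In this section and the next, \(u\) and \(v\) are normalised characters of the same group, and
\[
    \delta = u-v.
\]

\subsection{Products of two elements}

We use the central character argument of \cite{Wil08} in the following form.

\begin{lemma}
\label{lem:product}
Let \(x,y \in G\).
Suppose that, for every conjugate \(y'\) of \(y\), either \(xy'\) is conjugate to \(xy\) or \(\delta(xy')=0\).
Then
\[
    \delta(xy)=0 \quad\Longleftrightarrow\quad u(x)u(y)=v(x)v(y).
\]
In particular, if \(\delta(x)=\delta(y)=0\), then \(\delta(xy)=0\).
\end{lemma}

\begin{proof}
Let \(\Ccl\) be the class of \(y\).
By Schur's lemma, the average of the elements of \(\Ccl\) acts as the scalar \(u(y)\) in the representation corresponding to \(u\).
Multiplying by \(x\) and taking traces shows that \(u(x)u(y)\) is the average of \(u(xy')\) over \(y' \in \Ccl\).
The same holds for \(v\), so
\[
    u(x)u(y)-v(x)v(y) = \frac{1}{|\Ccl|}\sum_{y' \in \Ccl}\delta(xy').
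\]
By hypothesis, the right-hand side is a positive multiple of \(\delta(xy)\).
\end{proof}

\subsection{Uniqueness of the first disagreement}

\begin{proposition}
\label{prop:unique}
Let \(u\) and \(v\) be normalised characters of \(S_n\) that differ on \(A_n\), and let \(d\) be the least support of an even permutation on which they differ.
The even permutations of support \(d\) on which they differ all have the same cycle type.
This type is either \((d)\), or \((a,b)\) with \(a\) and \(b\) even.
\end{proposition}

\begin{proof}
Call these permutations \emph{critical}; the identity is not among them.
Lemma~\ref{lem:product} applies to any disjoint \(x\) and \(y\) such that \(xy\) is even and has support at most \(d\).
Indeed, if \(y'\) is disjoint from \(x\) then \(xy'\) is conjugate to \(xy\), and otherwise \(xy'\) is even and has support less than \(d\).

It follows that a critical permutation is not a product of two disjoint non-identity even permutations.
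So it is a single cycle of odd length, or a product of two disjoint cycles of even length.
If \(d\) is odd, we are done.

Suppose \(d\) is even.
Write \(u_a\) and \(v_a\) for the values of \(u\) and \(v\) on an \(a\)-cycle, and put \(U(X)=\sum u_aX^a\) and \(V(X)=\sum v_aX^a\), summing over even \(a\) with \(2 \leq a \leq n\).
Consider
\[
    F = U(X)U(Y)-V(X)V(Y) = \sum_{a,b}(u_au_b-v_av_b)X^aY^b.
\]
Apply Lemma~\ref{lem:product} to disjoint cycles of even lengths \(a\) and \(b\) with \(a+b \leq d\).
It shows that \(F\) has no terms of degree less than \(d\), and that a monomial \(X^aY^b\) of degree \(d\) occurs in \(F\) exactly when \((a,b)\) is the cycle type of a critical permutation.
In particular \(F \neq 0\).
On the other hand, with \(P=U-V\) and \(Q=U+V\), we have
\[
    2F = P(X)Q(Y)+Q(X)P(Y).
\]
Thus \(P\) and \(Q\) are nonzero.
If their lowest terms have degrees \(r\) and \(s\), then the lowest homogeneous component of \(F\) is a nonzero multiple of \(X^rY^s+X^sY^r\).
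Hence every critical permutation has cycle type \((r,s)\).
\end{proof}

\section{Multiplication by a \texorpdfstring{\(3\)}{3}-cycle}
\label{sec:three}

Fix an integer \(q \geq 2\) with \(q \neq 3\).
Call an element of \(S_n\) or \(\tS_n\) \emph{\(q\)-free} if none of its cycle lengths is divisible by \(q\).
Note that \(3\)-cycles are \(q\)-free.

\subsection{The symmetric group}

\begin{theorem}
\label{thm:linear}
If two normalised characters \(u\) and \(v\) of \(S_n\) agree on the even \(q\)-free permutations, then they agree on \(A_n\).
\end{theorem}

\begin{proof}
Suppose not, and let \(g\) be an even permutation with \(\delta(g) \neq 0\), of least possible support \(d\).
It suffices to write \(g=ht\), where \(t\) is a \(3\)-cycle and \(h\) has support less than \(d\), in such a way that
\begin{equation}
\label{eq:free}
    \text{for every \(3\)-cycle \(t'\), if \(ht'\) has support greater than \(d\) then it is \(q\)-free.}
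\end{equation}
For then \(\delta(h)=\delta(t)=0\), and any product \(ht'\) with \(\delta(ht') \neq 0\) has support exactly \(d\), so is conjugate to \(g\) by Proposition~\ref{prop:unique}.
Lemma~\ref{lem:product} now gives \(\delta(g)=0\), a contradiction.

The permutation \(g\) is not \(q\)-free, and by Proposition~\ref{prop:unique} it has at most two non-trivial cycles.
This leaves two cases.

\smallskip
\noindent\emph{Exactly one cycle of \(g\) has length divisible by \(q\).}
Call this length \(a\).
As \(g\) is even, \(q \neq 2\), and so \(a \geq q \geq 4\).
Using
\begin{equation}
\label{eq:shorten}
    (1\ 2\ \cdots\ a) = (1\ 2\ \cdots\ a{-}2)(a{-}2\ \ a{-}1\ \ a),
\end{equation}
write \(g=ht\), where \(h\) is obtained from \(g\) by shortening that cycle by two points.
Then \(h\) is \(q\)-free and has support \(d-2\).
If \(ht'\) has support greater than \(d\), then \(t'\) is disjoint from \(h\), so \eqref{eq:free} holds.

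\smallskip
\noindent\emph{The cycle type of \(g\) is \((a,b)\), with \(q\) dividing both \(a\) and \(b\).}
After relabelling the points,
\[
    g = (1\ \cdots\ a)(a{+}1\ \cdots\ d) = (1\ 2\ \cdots\ d{-}1)(a\ \ d{-}1\ \ d),
\]
so we can take \(h\) to be a \((d-1)\)-cycle.
If \(ht'\) has support greater than \(d\), then \(h\) and \(t'\) move at most one common point, and \(ht'\) has cycle type \((d-1,3)\) or \((d+1)\).
Since \(q \mid d\), again \eqref{eq:free} holds.
\end{proof}

\subsection{The double cover}

For spin characters, cycles of even length play no part, and only the factorisation \eqref{eq:shorten} is needed.
We control signs by the standard device of lifts of odd order.
A permutation \(x\) of odd order has exactly one lift \(\hat{x} \in \tS_n\) of odd order, and \(\hat{x}\) has the same order as \(x\).
By uniqueness, conjugating \(\hat{x}\) by a lift of \(w \in S_n\) gives the lift of odd order of \(wxw^{-1}\).
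Thus the conjugates of \(\hat{x}\) are the lifts of odd order of the conjugates of \(x\).
Moreover, if \(x\) and \(y\) are disjoint and of odd order, then \(\hat{x}\) and \(\hat{y}\) commute, and so \(\hat{x}\hat{y}=\widehat{xy}\).

\begin{theorem}
\label{thm:spin}
If two normalised spin characters \(u\) and \(v\) of \(\tS_n\) agree on the \(q\)-free elements of odd order, then they agree on \(\tA_n\).
\end{theorem}

\begin{proof}
Suppose not, and let \(d\) be the least support of an even element on which \(\delta\) is nonzero.
By (S1), and since multiplying an element by \(z\) only changes the sign of \(\delta\), we have \(\delta(\hat{g}) \neq 0\) for some permutation \(g \neq 1\) of odd order and support \(d\).

Suppose \(g=xy\) with \(x,y \neq 1\) disjoint.
For \(y'\) conjugate to \(y\), the product \(\hat{x}\widehat{y'}\) is conjugate to \(\hat{g}\) if \(y'\) is disjoint from \(x\), and has support less than \(d\) otherwise.
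Lemma~\ref{lem:product} then gives \(\delta(\hat{g})=0\), which is false.
So \(g\) is a \(d\)-cycle.
As \(g\) is not \(q\)-free, \(q\) divides the odd number \(d\), and so \(q \geq 5\).

By \eqref{eq:shorten}, write \(g=ht\), where \(h\) is a \((d-2)\)-cycle and \(t\) is a \(3\)-cycle sharing one point with \(h\).
Then \(\delta(\hat{h})=\delta(\hat{t})=0\).
Let \(t'\) be any \(3\)-cycle.
\begin{itemize}
\item
If \(t'\) is disjoint from \(h\), then \(\hat{h}\widehat{t'}\) is \(q\)-free and of odd order.
\item
If \(t'\) shares at least two points with \(h\), then \(\hat{h}\widehat{t'}\) has support less than \(d\).
\item
If \(t'\) shares exactly one point with \(h\), then \(t'\) is conjugate to \(t\) by a permutation commuting with \(h\): rotate the cycle \(h\) and permute its fixed points.
So \(\hat{h}\widehat{t'}\) is conjugate to \(\hat{h}\hat{t}\) (compare \cite[Lemma~4.6]{McD24}).
\end{itemize}
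By Lemma~\ref{lem:product}, \(\delta(\hat{h}\hat{t})=0\).
But \(\hat{h}\hat{t}\) is \(\hat{g}\) or \(z\hat{g}\), a contradiction.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:spinS} and~\ref{thm:spinA}]
Let \(q\) be a prime factor of \(l\) other than \(3\) if there is one, and otherwise let \(q=9\).
Since \(l \neq 3\), the prime power \(q\) divides \(l\).
So the \(q\)-free permutations, and the \(q\)-free elements of \(\tS_n\) of odd order, all lie in \(l'\)-classes.

Let \((G,H)\) be \((S_n,A_n)\) or \((\tS_n,\tA_n)\).
Suppose \(\alpha\) and \(\beta\) are irreducible characters of \(H\), spin in the second case, that agree on \(l'\)-classes.
Then \(\alpha(1)=\beta(1)\), and \(\alpha^\con\) and \(\beta^\con\) also agree on \(l'\)-classes.
Choose irreducible characters of \(G\) lying over \(\alpha\) and \(\beta\); in the second case these are spin.
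By \eqref{eq:clifford} their normalisations agree on the \(l'\)-classes of \(H\), and hence on all of \(H\) by Theorem~\ref{thm:linear} or~\ref{thm:spin}.
Thus \(\alpha+\alpha^\con=\beta+\beta^\con\), and so \(\beta \in \{\alpha,\alpha^\con\}\).

Similarly, irreducible spin characters \(\chi\) and \(\psi\) of \(\tS_n\) that agree on \(l'\)-classes have equal degrees, and so agree on \(\tA_n\) by Theorem~\ref{thm:spin}.
Thus \(\chi+\chi^\ass=\psi+\psi^\ass\), and so \(\psi \in \{\chi,\chi^\ass\}\).

Finally, by (F) and (S2), a conjugate or associate pair labelled by \(\la\) differ precisely on the elements of one cycle type.
They therefore agree on \(l'\)-classes if and only if \(l\) divides the order of every element of that type.
For \(A_n\), this order is the lowest common multiple of the principal hook lengths of \(\la\), which is odd.
For the double covers, each such order is \(o(\la)\) or \(2o(\la)\), and the former occurs, so the condition is \(l \mid o(\la)\).
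\end{proof}

\begin{remark}
\label{rem:other}
In \S\ref{sec:three} the integer \(q\) need not be a prime power.
Taking \(q=l\), the proof above applies unchanged to characters that agree on all \(l\)-free elements, except that in the last paragraph the condition becomes that the exceptional cycle type is not \(l\)-free.
The pairs obtained are thus exactly the conjugate or associate pairs whose label has a principal hook length (for \(A_n\)) or a part (for spin characters) divisible by \(l\).
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:linear} uses its hypothesis only on cycle types of the forms \((a)\), \((a,b)\) and \((a,b,3)\).
So \(O(n^2)\) of the \(l'\)-classes suffice in Theorem~\ref{thm:A}, compared with the \(O(n^4)\) noted in \cite[\S1.2]{McD24}.
For even \(l\) (taking \(q=2\)), and for spin characters, only the \(O(n)\) types \((a)\) and \((a,3)\) with \(a\) odd are used.
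\end{remark}

\end{document}
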